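# Amenable groups with indexed word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Muller–Schupp theorem, a finitely generated group has a context-free word problem exactly when it is virtually free. Indexed languages, the languages of order-2 pushdown automata, form a much larger class. It is a long-standing question whether this class contains the word problem of any further group.

We answer the question for all amenable groups: such a group has an indexed word problem if and only if it is virtually cyclic. This covers all solvable groups and all groups of intermediate growth. The main step needs no amenability. We show that an indexed word problem forces an expansion inequality for finite subsets of the group. The proof extracts a balanced shrinking lemma from the stacks of a derivation and applies it to the loops of a random walk.

## 1 Introduction

**Word problems.** Fix a finite generating set of a group $G$. The words that evaluate to the identity form a language, the *word problem* of $G$. It is regular exactly when $G$ is finite [2], and context-free exactly when $G$ is virtually free [18, 6]. These theorems started a programme of measuring the power of automata by the groups they recognize.

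**Indexed languages.** In an indexed grammar [1], every non-terminal has its own stack. These grammars are equivalent to nested stack automata and to order-2 pushdown automata. Their algorithmic theory is well developed. For instance, Mandel, Mascle and Zetzsche [17] recently determined the complexity of their downward closures, by compressing stacks into bounded summaries. Tools for proving that a natural language is *not* indexed are scarcer. In 1998, Gilman and Shapiro [10] recorded that the following question had already been open for some time:

> Is every finitely generated group with indexed word problem virtually free?

They gave a positive answer for accessible groups and deterministic nested stack automata with limited erasing. For the subclass of EDT0L languages, Bishop, Elder, Evetts, Gallot and Levine [3] proved that the group must be a torsion group.

**Contribution.** We give a positive answer for every amenable group, with no restriction on the grammar. In particular, a solvable group has an indexed word problem only if it is virtually cyclic, and no group of intermediate growth has one.

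The core is a theorem about arbitrary groups. If $G$ has an indexed word problem, then multiplying a finite set by a set $U$ of elements of length at most $r$ enlarges it by a factor of at least $|U|^{1/C}/(Cr)$, for a constant $C$. Amenable subgroups therefore have polynomial growth.

Gromov's theorem then leaves the case of $\mathbb Z^2$. This case is equivalent to Marsh's conjecture that the language MIX is not indexed [8]; see [14, 21] for partial results and history. We know of no published proof, so we include one. We do not settle the question above for all non-amenable groups.

**Why are amenable groups a test case?** A group with indexed word problem has a decidable rational subset membership problem. This excludes many groups, but not $\mathbb Z^2$, the lamplighter group [16], or the solvable Baumslag–Solitar groups $BS(1,q)$ with $q\ge2$ [4]. Some amenable groups also come close to having an indexed word problem. The word problem of $\mathbb Z^2$ is multiple context-free [20], and for Grigorchuk's group the *complement* of the word problem is indexed [13].

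**Key ingredients.** As in [17], we ask what a stack contributes to a derivation. For a word problem, it contributes one group element per non-terminal. Reading a stack from bottom to top then gives a sequence of coarser and coarser factorizations of the derived word. We shrink these using Higman's lemma, an idea taken from Gilman's shrinking lemma [9]. The new feature is balance: with a bounded number of cuts, we delete a constant fraction of a loop and keep a constant fraction.

A bounded number of cuts can be placed in only polynomially many ways. Counting them, in the spirit of the interchange lemma [19], shows that return probabilities of random walks are nearly submultiplicative. This yields the expansion inequality. It is a weak form of the rapid decay property, and we deduce polynomial growth from it as Jolissaint [12] does from rapid decay.

For $\mathbb Z^2$, we construct an explicit loop. The argument combines a pebbling bound with a variant of the lower bounds for re-pairing brackets [5] and for the word problem of $\mathbb Z$ [3].

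**Structure of the paper.** Section 2 fixes notation and Section 3 states the results. Section 4 extracts factorizations from stacks, and Section 5 derives the shrinking lemma. Section 6 proves expansion. Section 7 treats $\mathbb Z^2$, using two combinatorial lemmas proved in Appendix A.

## 2 Preliminaries

**Words.** We identify an interval of positions in a word with the factor it carries. A *subword* is obtained by deleting letters. By Higman's lemma, every set of words over a finite alphabet has finitely many minimal elements in the subword order.

**Indexed grammars.** We use the normal form of [17], with terminal rules producing at most one letter. A grammar has non-terminals $N$, terminals $\Sigma$, stack symbols, and rules that permit steps of four kinds:
$$A[z]\Rightarrow a,\qquad A[z]\Rightarrow B[z]\,B'[z],\qquad A[z]\Rightarrow B[fz],\qquad A[fz]\Rightarrow B[z].$$
Here $a\in\Sigma\cup\{\varepsilon\}$, $f$ is a stack symbol, and each rule applies for all stacks $z$. Derivations start at $S[\bot]$, where the symbol $\bot$ occurs in no rule. The *yield* of a node in a derivation tree is the factor derived from it.

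**Groups.** Let $G$ be a group with a finite non-empty generating set $\Sigma$ closed under inverses. The *value* of $w\in\Sigma^*$ is its product in $G$. A *loop* is a word of value $1$, and $\mathrm{WP}(G)$ is the set of loops. Indexed languages are closed under inverse morphisms [1]. Hence having an indexed word problem is independent of $\Sigma$ and passes to finitely generated subgroups.

We write $\mathrm{Ball}(r)$ for the set of values of words of length at most $r$. A group $H$ is *amenable* if for every finite $U\subseteq H$ and every $\delta>0$, some finite non-empty $V\subseteq H$ satisfies $|UV|\le(1+\delta)|V|$. Solvable groups and groups of subexponential growth are amenable.

**Theorem 2.1** (Gromov [11]). *If $|\mathrm{Ball}(r)|$ is bounded by a polynomial in $r$, then $G$ is virtually nilpotent.*

**Random walks.** Let $\lambda(g)$ be the unitary operator on $\ell^2(G)$ with $\lambda(g)\delta_h=\delta_{gh}$. On the von Neumann algebra generated by these operators, $\mathrm{tr}(x)=\langle x\delta_1,\delta_1\rangle$ is a trace. Let $X_1,X_2,\dots$ be independent random elements of $G$ with a common finitely supported law. Put
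$$P=\mathbb E\,\lambda(X_1),\qquad p(n)=\Pr[X_1\cdots X_n=1]=\mathrm{tr}(P^n).$$

**Lemma 2.2.** *Suppose $P$ is positive semidefinite.*

1. *The sequence $p(n)^{1/n}$ is non-decreasing and tends to $\|P\|\le1$.*
2. *For all $g_0,\dots,g_n\in G$, we have $\Pr[g_0X_1g_1\cdots X_ng_n=1]\le p(n)$.*

*Proof.* By the spectral theorem, $p(n)$ is the $n$-th moment of a probability measure on $[0,1]$. This gives monotonicity, and the limit is Kesten's theorem [15].

For (2), conjugation lets us assume $g_n=1$. The probability is then $\mathrm{tr}(x_1\cdots x_n)$ with $x_i=\lambda(g_{i-1})P$. The non-commutative Hölder inequality [7] states that
$$|\mathrm{tr}(x_1\cdots x_n)|\le\prod_{i=1}^n\mathrm{tr}(|x_i|^n)^{1/n},\qquad\text{where } |x|=(x^*x)^{1/2}.$$
Since $|x_i|=P$, the right-hand side is $p(n)$. ∎

## 3 Main results

**Amenable groups.** An amenable group is virtually free exactly when it is virtually cyclic, where finite groups count as virtually cyclic. Our main theorem thus answers the question from [10] for amenable groups.

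**Theorem 3.1.** *A finitely generated amenable group has an indexed word problem if and only if it is virtually cyclic.*

**Corollary 3.2.** *In a group with indexed word problem, every finitely generated solvable subgroup is virtually cyclic, and no finitely generated subgroup has intermediate growth. In particular, the lamplighter group, the groups $BS(1,q)$ for $q\ge2$, and Grigorchuk's group do not have indexed word problems.*

**Expansion.** The main step holds for all finitely generated groups.

**Theorem 3.3.** *If $\mathrm{WP}(G)$ is indexed, then there is a constant $C$ such that for all $r\ge1$, all non-empty $U\subseteq\mathrm{Ball}(r)$ and all finite $V\subseteq G$,*
$$|UV|\ \ge\ \frac{|U|^{1/C}}{Cr}\,|V|.$$

Taking $U=H\cap\mathrm{Ball}(r)$ in the definition of amenability gives the following. The subgroup $H$ need not be finitely generated.

**Corollary 3.4.** *If $\mathrm{WP}(G)$ is indexed, then $|H\cap\mathrm{Ball}(r)|\le(Cr)^C$ for every amenable subgroup $H$ and every $r\geq1$.*

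**Polynomial growth.** To finish the classification, we need one more group.

**Proposition 3.5.** *$\mathrm{WP}(\mathbb Z^2)$ is not indexed.*

*Proof of Theorem 3.1.* Virtually cyclic groups have context-free word problems [18]. Conversely, let $G$ be amenable with indexed word problem. By Corollary 3.4 and Theorem 2.1, $G$ is virtually nilpotent. It therefore has a finitely generated torsion-free nilpotent subgroup $H$ of finite index. By Proposition 3.5, $H$ does not contain $\mathbb Z^2$.

The quotient of a torsion-free nilpotent group by its centre is torsion-free. So if $H$ were non-abelian, a non-trivial central element and a non-central element would generate $\mathbb Z^2$. Hence $H$ is free abelian of rank at most one. ∎

## 4 Factorizations from stacks

In Sections 4 to 6, we assume that $\mathrm{WP}(G)$ is indexed.

**Reducible sequences.** Let $K\colon\mathbb N\to\mathbb N$. A sequence of words $u_1,\dots,u_q$ is *$K$-reducible* if, whenever $m$ of its members are marked, it has a subsequence that

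- has at most $K(m)$ members,
- includes all marked members, and
- has a concatenation with the same value as $u_1\cdots u_q$.

The next proposition contains everything we use about indexed grammars.

**Proposition 4.1.** *There are $d\in\mathbb N$ and a non-decreasing function $K\ge2$ with the following property. For every loop $w$ and all positions $i<j$ of $w$, there are intervals $I_1\supseteq\dots\supseteq I_T\supseteq[i,j]$, with $T\ge2$, and partitions $F_t$ of $I_t$ into non-empty intervals, called pieces, such that:*

- **(F1)** *$F_1$ cuts all of $w$ into letters, $F_T$ has two pieces, and no piece of any $F_t$ contains both $i$ and $j$.*
- **(F2)** *The pieces of $F_t$ take at most $d$ distinct values.*
- **(F3)** *The pieces of $F_t$ form a $K$-reducible sequence.*
- **(F4)** *Each piece of $F_{t+1}$ is a union of pieces of $F_t$, and these form a $K$-reducible sequence.*

*Proof.* Fix a grammar for $\mathrm{WP}(G)$ and a derivation tree for $w$. If a node labelled $A[z]$ has yield $u$, then every terminal word derivable from $A[z]$ has the same value as $u$. Indeed, substituting it for $u$ in $w$ gives another loop.

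*Patterns.* Let $\nu$ be a node labelled $A[fz]$. Its *exits* are its topmost descendants with a stack shorter than $fz$. They have labels of the form $B[z]$. Cut the subtree of $\nu$ at the exits and read its leaves, omitting stacks. This gives a word over $N\cup\Sigma$, the *pattern* of $\nu$.

The *pieces* of $\nu$ are the terminal letters of its pattern and the non-empty yields of its exits. They partition the yield of $\nu$. Since all exits have the same stack, the pieces take at most $d=|N|+|\Sigma|$ values.

*Shrinking a pattern.* For $Y\subseteq N$, let $\Pi(A,f,Y)$ be the set of words over $Y\cup\Sigma$ derivable from $A[f]$ when each branch is stopped as soon as its stack is empty. Mark exactly $m$ positions in these words, in all possible ways, using a second copy of the alphabet. By Higman's lemma, the resulting set has finitely many minimal words. Choose a non-decreasing $K\geq2$ such that $K(m)$ bounds their lengths for all $A,f,Y$.

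Now mark $m$ pieces of $\nu$, and let $Y$ be the set of non-terminals in its pattern. The marked pattern has one of the minimal words as a subword. Both words have exactly $m$ marks, so the subword includes all marked positions. Derive this subword from $A[fz]$, and continue at each retained exit as in the original tree. The resulting word consists of at most $K(m)$ pieces of $\nu$ and has the same value as the yield of $\nu$. So the pieces of every node form a $K$-reducible sequence.

*Reading one stack.* The nodes whose yields contain both $i$ and $j$ form a path from the root. Its last node $\mu$ has two children. Let $T-1$ be the stack height of $\mu$. For $1\le t<T$, let $\nu_t$ be the first node on the path from which the height stays at least $t$ all the way to $\mu$. Then $\nu_t$ has height exactly $t$. Let $F_t$ consist of the pieces of $\nu_t$, and let $F_T$ consist of the yields of the two children of $\mu$.

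The node $\nu_1$ is the root, which has no exits. No exit of $\nu_t$ lies on the path, so (F1) holds. Properties (F2) and (F3) were shown above for $t<T$, and they are trivial for $t=T$.

For (F4), consider a piece of $F_{t+1}$. If it is a terminal letter in the pattern of $\nu_{t+1}$, then it is also one in the pattern of $\nu_t$. Otherwise it is the yield of a node $\eta$ of height $t$ that is reached from $\nu_t$ without dropping below height $t$. The pieces of $F_t$ inside it are then exactly the pieces of $\eta$. ∎

## 5 Balanced shrinking

Put
$$\kappa=K(1),\qquad \gamma=2\kappa+2,\qquad D=24\kappa^2.$$
Consider a word $w=w_1\cdots w_n$ divided into non-empty *blocks* $w_i$. The *weight* of a set of positions is the number of blocks whose first position it contains. The constants in the next lemma do not depend on the lengths of the blocks.

**Lemma 5.1.** *Let $n\ge\gamma D$ be a multiple of $3$, and let $w=w_1\cdots w_n$ be a loop. One can delete at most $\kappa+1$ intervals from $w$ so that the result is a loop and both the deleted part and the remaining part have weight at least $2n/D$.*

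*Proof.* Apply Proposition 4.1 with $i$ and $j$ the first positions of $w_{n/3}$ and $w_{2n/3+1}$. Each $I_t$ has weight at least $n/3$. Each piece misses all positions up to $i$ or all positions from $j$ on, so its complement also has weight at least $n/3$.

Let $h=2n/D$. The pieces of $F_1$ have weight at most $1<h$, and some piece of $F_T$ has weight at least $n/6\ge h$. Let $t\ge2$ be minimal such that $F_t$ has a piece of weight at least $h$.

Suppose some piece of $F_t$ has weight at least $2\kappa h$. By (F4), we can replace it by at most $\kappa$ of the pieces of $F_{t-1}$ inside it without changing its value. Each of these has weight less than $h$. So we delete weight at least $\kappa h$ and keep weight at least $n/3$.

Otherwise, all pieces of $F_t$ have weight less than $2\kappa h$. Mark one of weight at least $h$. By (F3), we can replace $I_t$ by at most $\kappa$ of its pieces, including the marked one. Their total weight is less than $2\kappa^2h=n/6$. So we delete weight at least $n/6$ and keep weight at least $h$.

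In both cases, the deleted positions form at most $\kappa+1$ intervals. ∎

## 6 Random loops

We now prove Theorem 3.3. Fix $r\geq1$ and a non-empty set $U\subseteq\mathrm{Ball}(r)$.

**The random walk.** Let each $X_i$ be distributed as $x^{-1}y$, with $x$ and $y$ independent and uniform in $U$. Then
$$P=M^*M,\qquad\text{where } M=\frac1{|U|}\sum_{x\in U}\lambda(x).$$
So Lemma 2.2 applies. Write $\rho=\|P\|=\|M\|^2$. The variable $X_i$ takes each value with probability at most $1/|U|$, and takes the value $1$ with positive probability. Hence $0<p(n)\le1/|U|$ for $n\ge1$.

For each possible value of $X_i$, fix a non-empty word of length at most $2r$ with that value. This turns $X_1,\dots,X_n$ into a random word with $n$ blocks.

**Counting cuts.** A loop that can be shrunk satisfies two equations, and each of them costs a return probability.

**Lemma 6.1.** *Let $n\ge\gamma D$ be a multiple of $3$. There are integers $a,b$ with $n/D\le a\le b$ and $n-\gamma\le a+b\le n$ such that*
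$$p(n)\le(2rn)^\gamma\,p(a)\,p(b).$$

*Proof.* Whenever $X_1\cdots X_n=1$, Lemma 5.1 provides a deletion. Describe it by the endpoints of its intervals, repeating an interval if needed so that there are exactly $\gamma$ endpoints. Give each endpoint as a block number and an offset within that block. There are at most $(2rn)^\gamma$ descriptions.

Call a block *cut* if the description names it. Every other block is entirely *kept* or entirely *deleted*, and the description determines which. Let $a$ and $b$ count the kept and the deleted blocks. Then $n-\gamma\le a+b\le n$. For descriptions that arise from Lemma 5.1, both numbers are at least $2n/D-\gamma\ge n/D$.

Fix such a description. We bound the probability that it applies to the random word, that the shrunken word is a loop, and that the original word is a loop. Condition on the cut blocks, which determine whether the offsets are valid. The value of the shrunken word is then a product of the $a$ kept variables, interleaved with constants. By Lemma 2.2(2), it equals $1$ with probability at most $p(a)$.

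Now condition on the kept blocks as well. The value of the original word is a product of the $b$ deleted variables, interleaved with constants. It equals $1$ with probability at most $p(b)$.

The joint probability is thus at most $p(a)p(b)$. Sum over all descriptions, take the pair maximizing $p(a)p(b)$, and order it so that $a\le b$. ∎

**From long walks to short walks.** Define
$$\varphi(n)=\log\rho-\tfrac1n\log p(n).$$
By Lemma 2.2(1), $\varphi$ is non-negative, non-increasing, and tends to $0$. Taking logarithms in Lemma 6.1, and using $\rho\le1$ and $n-a-b\le\gamma$, gives
$$a\varphi(a)+b\varphi(b)\le n\varphi(n)+\gamma\log(2rn/\rho).$$
Let $n$ be even. Since $a\le n/2$ and $b\le n$, the left-hand side is at least $a\varphi(n/2)+b\varphi(n)$. Moreover, $n-b\le a+\gamma$. Therefore
$$\varphi(n/2)\le\Bigl(1+\frac\gamma a\Bigr)\varphi(n)+\frac\gamma a\log\frac{2rn}\rho.$$

Put $n_s=2^s\gamma D$. For $n=n_s$ with $s\ge1$, we have $\gamma/a\le2^{-s}$, so
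$$\varphi(n_{s-1})\le(1+2^{-s})\,\varphi(n_s)+2^{-s}\log\frac{2^{s+1}rn_0}{\rho}.$$
We iterate this inequality. Since $\prod_{s\ge1}(1+2^{-s})<3$ and $\varphi(n_s)\to0$, we obtain
$$\varphi(n_0)\le3\sum_{s\ge1}2^{-s}\log\frac{2^{s+1}rn_0}{\rho}=3\log\frac{8rn_0}\rho.$$

**Deducing expansion.** The number $n_0=\gamma D$ depends only on the grammar. We have
$$|U|^{-1/n_0}\ \ge\ p(n_0)^{1/n_0}\ =\ \rho\,e^{-\varphi(n_0)}\ \ge\ \frac{\rho^4}{(8rn_0)^3}.$$
With $C=8n_0$, this gives $\rho\le Cr\,|U|^{-1/C}$.

Let $V\subseteq G$ be finite. The function $M\mathbf 1_V$ is non-negative, has sum $|V|$, and is supported on $UV$. By Cauchy–Schwarz,
$$|V|^2\le|UV|\cdot\|M\mathbf 1_V\|_2^2\le|UV|\cdot\rho\,|V|.$$
Hence $|UV|\ge|V|/\rho$, which proves Theorem 3.3. ∎

## 7 The plane

**Overview.** We prove Proposition 3.5. Let the letters $\mathtt a,\bar{\mathtt a}$ have values $\pm(1,0)$, and let $\mathtt b,\bar{\mathtt b}$ have values $\pm(0,1)$. We call $\mathtt b$ and $\bar{\mathtt b}$ *steps*. The *height* of a word, or of a set of positions, is its number of $\mathtt b$'s minus its number of $\bar{\mathtt b}$'s.

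Our loop consists of *walls* separated by *rises*. A wall moves steadily left or right while oscillating vertically. It can become part of a single piece only after some piece has connected it to a wall of the opposite direction. We arrange the walls so that this forces many separate pieces to exist at once. The rises give these pieces different heights, which contradicts (F2).

**Step I: Oscillations.** A *$(k,\tau)$-sweep* of a word over $\{\mathtt b,\bar{\mathtt b}\}$ is a sequence $E_0\subseteq\dots\subseteq E_q$ of sets of positions such that:

- each $E_t$ is a union of at most $k$ intervals;
- each move from $E_t$ to $E_{t+1}$ adds at most $\tau$ positions;
- the heights of any two of the sets differ by at most $\tau$.

The *gain* of the sweep is $|E_q\setminus E_0|$.

**Lemma 7.1.** *For all $k,\tau\ge1$, there are a non-empty word $c$ of height $0$ and a number $Q$ such that every $(k,\tau)$-sweep of a power of $c$ has gain less than $Q$.*

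The proof is in Appendix A.1.

**Step II: Arranging the walls.** A *row* consists of abstract walls $0,\dots,m+1$, each with a sign and a rank. Walls $0$ and $m+1$ have rank $\infty$ and signs $-$ and $+$, respectively. All other ranks are finite. *Slot* $i$ lies between walls $i$ and $i+1$. A *partner* of a wall is a wall of the opposite sign and at least the same rank.

A *demolition* of a row specifies, for times $t=1,\dots,T$ with $T\ge2$, which walls *stand* and which slots are *active*. For $t<T$, it also specifies which pairs of standing walls *touch*. Walls $0$ and $m+1$ always stand, fallen walls stay fallen, and active slots stay active. We further require:

- **(D1)** If walls $i<j$ touch at time $t$, then all slots between them are active at time $t$, any two walls in $[i,j]$ that stand at time $t$ touch at time $t$, and no wall strictly between $i$ and $j$ stands at time $t+1$.
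- **(D2)** A wall that does not stand at time $t$ has touched a partner before time $t$.
- **(D3)** Each of the walls $1,\dots,m$ that stands at time $T-1$ touches wall $0$ or wall $m+1$ at that time.

A *gap* at time $t$ is the stretch between two consecutive standing walls. It is *active* if it contains an active slot.

**Lemma 7.2.** *For every $\ell$, there is a row in which every demolition has more than $\ell$ active gaps at some time.*

The proof is in Appendix A.2.

**Step III: Constructing the loop.** Suppose $\mathrm{WP}(\mathbb Z^2)$ is indexed, and take $d$ and $K$ from Proposition 4.1. Fix a row from Lemma 7.2 for $\ell=d+1$, with walls $0,\dots,m+1$.

The *staircase* over a word of steps $s_1\cdots s_q$, with *unit* $L$ and sign $+$, is
$$\mathtt a^{L}\,s_1\,\mathtt a^{2L}\,s_2\,\mathtt a^{4L}\cdots s_q\,\mathtt a^{2^qL}.$$
For sign $-$, replace $\mathtt a$ by $\bar{\mathtt a}$. The displayed powers are its *runs*. Put
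$$k=d+2,\qquad\Delta=K\bigl(k(2m+2)\bigr),\qquad J=k(2\Delta+1).$$
Choose further parameters in the following order.

1. For $i=1,\dots,m$, let $\tau_i=J+2\Delta+2k\sum_{j<i}|c_j|$, and take $c_i$ and $Q_i$ from Lemma 7.1 for $(k,\tau_i)$. Let $H=\sum_i|c_i|$.
2. Let $h_0=2(3\Delta+1+(k+1)H)$, and let $h_i=2k(2H+1+\sum_{j<i}h_j)$ for $i=1,\dots,m$. Let $h=h_0+\dots+h_m$.
3. For $i=m,\dots,1$, let $\beta_i=2h+\sum_{j>i}e_j|c_j|$ and $e_i=(\beta_i+1)(Q_i+J)$.

The loop is
$$w=W_0\,R_0\,W_1\,R_1\cdots W_m\,R_m\,W_{m+1}.$$
The rise $R_i$ is a staircase of sign $+$ over $\mathtt b^{h_i}$. For $1\le i\le m$, the wall $W_i$ is a staircase over $c_i^{e_i}$ with the sign of wall $i$. The wall $W_{m+1}$ is a staircase of sign $+$ over $\bar{\mathtt b}^{h}$.

To choose the units, list the rises first and then $W_1,\dots,W_{m+1}$ in order of non-decreasing rank. Give each staircase a unit larger than the total length of all earlier ones in this list. Then $W_{m+1}$ outweighs all the others, so there is a non-empty power $W_0$ of $\bar{\mathtt a}$ that makes $w$ a loop.

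**Step IV: Analysing the factorizations.** Apply Proposition 4.1 to $w$, with the last position of $W_0$ and the first position of $W_{m+1}$. No piece then meets both of these walls.

Call a piece *large* if it contains at least two steps, and *small* otherwise. A step is *fresh* at time $t$ if it lies in a small piece of $F_t$, and *used* otherwise. Used steps stay used.

**Lemma 7.3.** *Each staircase meets at most $k$ large pieces of $F_t$.*

*Proof.* Consider two large pieces contained in the staircase. If the last step of the left one is $s_j$, then it has fewer than $2^{j+1}L$ horizontal letters. The right one contains a whole run of length at least $2^{j+1}L$. So their values differ. By (F2), at most $d$ large pieces lie inside the staircase, and at most two more cross its ends. ∎

Thus $F_t$ has at most $k(2m+2)$ large pieces. Consider either all pieces of $F_t$, or those inside one piece of $F_{t+1}$. Mark the large ones and apply (F3) or (F4). Since $\mathbb Z^2$ is abelian, we obtain:

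> $(*)$ One can *select* at most $\Delta$ of these pieces, including all large ones, so that the values of the others sum to zero. In particular, the fresh steps in these pieces have total height in $[-\Delta,\Delta]$.

**Lemma 7.4.** *Let $1\le i\le m+1$, and let $\eta$ be a piece of $F_{t+1}$. Suppose no small piece of $F_t$ inside $\eta$ meets a partner of $W_i$. Then $\eta$ contains at most $2\Delta+1$ steps of $W_i$ that are fresh at time $t$.*

*Proof.* Let $L$ be the unit of $W_i$, and select pieces inside $\eta$ as in $(*)$. In the unselected pieces, every horizontal letter opposite to the direction of $W_i$ belongs to a rise or to a wall of smaller rank. There are fewer than $L$ such letters. So the unselected pieces also contain fewer than $L$ horizontal letters in the direction of $W_i$. Hence every run of $W_i$ contained in $\eta$ meets a selected piece.

Every fresh step of $W_i$ in $\eta$, except possibly the last, is followed by such a run. A piece meets at most two of the runs that follow fresh steps, since otherwise it would contain two fresh steps. The bound follows. ∎

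We now define a demolition.

- A wall $W_i$ with $1\le i\le m$ *stands* at time $t$ unless it is contained in a piece of $F_t$. The walls $W_0$ and $W_{m+1}$ always stand.
- Two walls that stand at time $t$ *touch* at time $t$ if some piece of $F_{t+1}$ meets both.
- Slot $i$ is *active* at time $t$ if at least half the steps of $R_i$ are used.

**Lemma 7.5.** *This is a demolition.*

*Proof.* The monotonicity requirements follow from (F4), and (D3) follows from (F1).

In (D1), only the claim about slots needs proof. Let a piece $\eta$ of $F_{t+1}$ contain a rise $R_j$. By $(*)$, the steps in $\eta$ that are fresh at time $t$ have height at most $\Delta$. Those in a wall $W_i$ with $1\le i\le m$ form at most $k+1$ intervals of $c_i^{e_i}$, so they have height at least $-(k+1)|c_i|$. If $\eta$ meets $W_{m+1}$, then it misses $W_0$, the only partner of $W_{m+1}$. By Lemma 7.4, the wall $W_{m+1}$ therefore contributes at least $-(2\Delta+1)$. Rises contribute non-negatively. Thus the number of fresh steps in $R_j$ is at most
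$$3\Delta+1+(k+1)H\le h_j/2.$$

For (D2), let $t^*$ be the first time at which $W_i$ does not stand, and suppose it has touched no partner. A wall that meets a small piece is standing. So for $t<t^*$, Lemma 7.4 applies to every piece of $F_{t+1}$ that meets $W_i$. By Lemma 7.3, each move from $t$ to $t+1$ then uses at most $J$ new steps of $W_i$.

Call a move *loud* if it uses a new step of a rise or of a wall $W_j$ with $j>i$. There are at most $\beta_i$ loud moves. Consider a period up to time $t^*$ that contains no loud move. By $(*)$, and since $w$ has height $0$, the used steps of $w$ always have height in $[-\Delta,\Delta]$. For $1\le j<i$, the used steps of $W_j$ have height at most $k|c_j|$ in absolute value. Hence the height of the used steps of $W_i$ varies by at most $\tau_i$ during the period.

These steps therefore form a $(k,\tau_i)$-sweep of $c_i^{e_i}$, whose gain is less than $Q_i$. Summing over all periods and loud moves, fewer than $(\beta_i+1)(Q_i+J)=e_i$ steps of $W_i$ become used between times $1$ and $t^*$. But none are used at time $1$, and all $e_i|c_i|$ are used at time $t^*$. This is a contradiction. ∎

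*Proof of Proposition 3.5.* By Lemmas 7.2 and 7.5, at some time there are at least $d+2$ active gaps. At least $d+1$ of them end at a wall $W_j$ with $j\le m$.

In each such gap, choose an active slot $i$. By Lemma 7.3, some piece contains at least $h_i/(2k)$ steps of $R_i$. This piece contains no standing wall among $W_1,\dots,W_m$, so it meets neither $W_{m+1}$ nor a rise outside the gap. Its height thus lies between
$$\frac{h_i}{2k}-H\qquad\text{and}\qquad h_0+\dots+h_{j-1}+H.$$
Every slot $i'$ of a later gap satisfies $i'\ge j$, and
$$\frac{h_{i'}}{2k}-H>h_0+\dots+h_{i'-1}+H.$$
So the chosen pieces have pairwise distinct heights. This contradicts (F2). ∎

## 8 Conclusion

Among amenable groups, indexed grammars recognize no more word problems than context-free grammars do. Any further group with indexed word problem would have to be non-amenable, satisfy the expansion inequality of Theorem 3.3, and have only virtually cyclic groups as finitely generated amenable subgroups. These conditions alone cannot settle the general question, because surface groups satisfy all three.

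## A Additional material from Section 7

### A.1 Proof of Lemma 7.1

Fix $k$ and $\tau$. A set *splits* a factor if it contains some but not all of its positions. We construct numbers $Q^{(j)}$ and words $u_j$ of height $0$, each with some pairwise disjoint *marked* factors, such that the following holds:

> Every sweep of a power of $u_j$ with gain at least $Q^{(j)}$ has a set that splits at least $j$ marked factors.

A union of $k$ intervals splits at most $2k$ disjoint factors. So the lemma follows with $c=u_{2k+1}$ and $Q=Q^{(2k+1)}$.

Start with $u_0=\mathtt b\bar{\mathtt b}$ and $Q^{(0)}=1$. Given $u_{j-1}$, put
$$\tau'=\tau+2k|u_{j-1}|,\qquad x=\tau'+2k+1,\qquad y=2(x+\tau)+\tau',\qquad e=(y+1)(Q^{(j-1)}+\tau),$$
and
$$u_j=(u_{j-1}^{\,e}\,\mathtt b)^{x+2\tau}\ \bar{\mathtt b}^{\,x+2\tau},\qquad Q^{(j)}=4k|u_j|.$$
The marked factors of $u_j$ are those in the copies of $u_{j-1}$, together with the final factor $\bar{\mathtt b}^{\,x+2\tau}$. Call the positions in the copies of $u_{j-1}$ *inner*, and the others *outer*.

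Consider a sweep $E_0\subseteq\dots\subseteq E_q$ of a power of $u_j$ with gain at least $Q^{(j)}$. The inner positions spell a power of $u_{j-1}$, so the inner part of $E_t$ has height at most $k|u_{j-1}|$ in absolute value. Hence the height of the outer part varies by at most $\tau'$. Note also that each difference $E_{t'}\setminus E_t$ is a union of at most $2k$ intervals.

*A factor that stays split.* One interval of $E_q\setminus E_0$ has length at least $2|u_j|$. It contains a whole copy of $u_j$, and thus an outer marked factor $B=\bar{\mathtt b}^{\,x+2\tau}$. Let $t_1$ be the first time at which $E_{t_1}$ meets $B$, so that $|E_{t_1}\cap B|\le\tau$. Let $t_2$ be the first time at which $E_{t_2}\setminus E_{t_1}$ contains at least $x$ outer letters $\bar{\mathtt b}$. It contains fewer than $x+\tau$ of them, so $B$ is split throughout $[t_1,t_2]$.

*A period with only inner moves.* The number of outer letters $\mathtt b$ in $E_{t_2}\setminus E_{t_1}$ lies between $x-\tau'=2k+1$ and $x+\tau+\tau'$. Two of them lie in the same interval of this set, so the set contains at least $e$ inner positions. It contains at most $y$ outer positions.

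Remove from $[t_1,t_2]$ the at most $y$ moves that add an outer position. This leaves at most $y+1$ periods, with total gain at least $e-y\tau\ge(y+1)Q^{(j-1)}$. One of these periods has gain at least $Q^{(j-1)}$. Its outer part is constant, so its restriction to inner positions is a $(k,\tau)$-sweep of a power of $u_{j-1}$. By induction, one of its sets splits $j-1$ inner marked factors. That set also splits $B$. ∎

### A.2 Proof of Lemma 7.2

Let $\Gamma_0$ be the empty sequence of walls, and let
$$\Gamma_n=\Gamma_{n-1}\,Z_1\,\Gamma_{n-1}\,Z_2\cdots\Gamma_{n-1}\,Z_{12}\,\Gamma_{n-1}.$$
The signs of $Z_1,\dots,Z_{12}$ alternate. The walls $Z_1,\dots,Z_4$ have rank $2n$, and $Z_5,\dots,Z_{12}$ have rank $2n-1$.

Between its two walls of infinite rank, our row is $\Gamma_\ell\,Z^*\,\Gamma_\ell$, where $Z^*$ has rank $2\ell+1$ and either sign. An *$n$-section* is a copy of $\Gamma_n$ in this recursion together with its two neighbouring walls, called its *ends*. Fix a demolition.

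**Claim A.1.** *Suppose the ends of an $n$-section, $n\ge1$, touch at time $t$. Let $\mathcal Z$ be either $\{Z_1,\dots,Z_4\}$ or $\{Z_5,\dots,Z_{12}\}$ in this section. Then two consecutive members of $\mathcal Z$ touch at some time at most $t$.*

*Proof.* Every other wall between members of $\mathcal Z$ has smaller rank than they do.

First suppose that two members $Z<Z'$ touch at some time $t'\le t$, and choose them as close as possible. Assume that a member $Z''$ lies between them. By (D1) and (D2), it touches a partner at a time $t''\le t'$. If $t''=t'$, then $Z''$ touches $Z$ by (D1). If $t''<t'$, then $Z$ and $Z'$ stand at time $t''+1$, so the partner lies in $[Z,Z']$ and belongs to $\mathcal Z$. Both cases give a closer pair. Hence $Z$ and $Z'$ are consecutive.

Now suppose that no two members touch up to time $t$. By (D1) and (D2), each member $Z$ touches a partner at some time $s(Z)\le t$. Fix these partners. Each lies to the left or to the right of all of $\mathcal Z$.

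Let $Z<Z'$ be members. If $Z'$ has a left partner, then $Z$ does not stand at time $s(Z')$, since otherwise it would touch $Z'$. So $s(Z)<s(Z')$. Symmetrically, if $Z$ has a right partner, then $s(Z')<s(Z)$. The members with left partners therefore form an initial segment of $\mathcal Z$.

If $Z<Z'$ both lie in this segment, then the partner of $Z'$ stands at time $s(Z)+1$. By (D1), it equals the partner of $Z$ or lies further left. Consecutive members have opposite signs, and hence different partners. So all left partners are distinct. By symmetry, so are all right partners.

By (D1), at most one member stands at time $t$. All others have $s(Z)<t$. The ends of the section stand at time $s(Z)+1$, so the partners of these members lie in the section. The first choice of $\mathcal Z$ thus needs three distinct partners, but only the two ends are available. The second needs seven, but only the ends and $Z_1,\dots,Z_4$ are available. This is a contradiction. ∎

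**Claim A.2.** *If the ends of an $n$-section touch at time $t$, then at some time at most $t$ there are at least $n+1$ active gaps between them.*

*Proof.* For $n=0$, this follows from (D1). For $n\ge1$, Claim A.1 gives two different $(n-1)$-sections inside it whose ends touch by time $t$. By induction, they contain $n$ active gaps at times $t_1$ and $t_2$, respectively, while their own ends still stand. Name them so that $t_1\le t_2$.

At time $t_2$, the first still contains an active slot. The gap of this slot lies outside the second $(n-1)$-section and inside the $n$-section, because the ends of both are standing. This gives $n+1$ active gaps. ∎

Finally, $Z^*$ touches wall $0$ or wall $m+1$ at some time. This follows from (D3) if it stands at time $T-1$, and from (D2) otherwise. So the ends of an $\ell$-section touch, and Claim A.2 yields more than $\ell$ active gaps. ∎
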